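\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathfrak R}
\def\B{\mathfrak B}
\def\T{\mathfrak T}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\bn{\mathbf n}
\def\Zplus{\mathbb Z_{\geq 0}}
\def\Ex{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Ld}{Ld}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\pagestyle{plain}

\title{Standard monomials and invariant theory of arc spaces in several variables: Symplectic group}
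\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linshaw and Song proved the first and second fundamental theorems of invariant theory for $Sp_h(K[[t]])$. We determine exactly when these theorems hold for $Sp_h(K[[s_1,\dots,s_d]])$ acting on $p$ vectors. In every characteristic, each of them holds if and only if $d\leq 2$ or $p\leq h+1$. The main step is an explicit standard monomial basis for the space of two-variable arcs on the Pfaffian variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant theory}
Let $K$ be an algebraically closed field of any characteristic, let $h=2r\geq 2$, and let $p\geq1$. The group $G=Sp_h(K)$ acts on $W=K^{\oplus h}$ and on $V=W^{\oplus p}$. Write $a_{ul}$ for the $l$th coordinate of the $u$th vector. The symplectic pairings
$$X_{uv}=\sum_{l=1}^{r}(a_{u,2l-1}a_{v,2l}-a_{v,2l-1}a_{u,2l})$$
are invariant. For an alternating $p\times p$ matrix $x$ and a subset $I\subset[p]=\{1,\dots,p\}$ of even cardinality, let $\pf_I(x)$ be the Pfaffian of the principal submatrix indexed by $I$. The Pfaffian variety $Pf_{h+2}$ is the scheme of alternating matrices defined by the $\pf_I(x)$ with $|I|=h+2$.

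The classical first fundamental theorem (FFT) says that the $X_{uv}$ generate $K[V]^G$. The second fundamental theorem (SFT) says that the Pfaffians of size $h+2$ generate the relations among them. Thus $V/\!\!/G\cong Pf_{h+2}$. In characteristic zero this goes back to Weyl \cite{W}. De Concini and Procesi \cite{DCP} obtained the general case from a basis of $K[Pf_{h+2}]$ consisting of standard products of Pfaffians.

\subsection{Arc spaces}
For $d\geq 1$ and a scheme $Y$ of finite type over $K$, the space $J^d_\infty(Y)$ of arcs in $d$ variables is defined by
$$\Hom(\Spec A,J^d_\infty(Y))=\Hom(\Spec A[[s_1,\dots,s_d]],Y)$$
for all $K$-algebras $A$. For $d=1$ this is the usual arc space, and for $d=2$ it is also called the wedge scheme; see \cite{Y}.

To obtain coordinates, replace $a_{ul}$ and $x_{uv}$ by series $\sum a_{ul}^{(\alpha)}s^\alpha$ and $\sum x^{(\alpha)}_{uv}s^\alpha$, where $\alpha\in\Zplus^d$. Put
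$$\B=K[a^{(\alpha)}_{ul}]=K[J^d_\infty(V)],\qquad \R=K[x^{(\alpha)}_{uv}\mid u<v].$$
Let $\R[h+2]\subset\R$ be the ideal generated by the coefficients of the series $\pf_I(x)$ with $|I|=h+2$. Then $\R_h=\R/\R[h+2]$ is the coordinate ring of $J^d_\infty(Pf_{h+2})$. The group scheme $J^d_\infty(G)$ acts on $\B$ and fixes the coefficients $X_{uv}^{(\alpha)}$ of the series $X_{uv}$. We get a homomorphism
\begin{equation}\label{eq:Q}
Q:\R_h=K[J^d_\infty(V/\!\!/G)]\longrightarrow \B^{J^d_\infty(G)},\qquad x^{(\alpha)}_{uv}\mapsto X_{uv}^{(\alpha)}.
\end{equation}
In this setting the FFT is the assertion that $Q$ is surjective, and the SFT is the assertion that $Q$ is injective.

For $d=1$, Linshaw, Schwarz and Song \cite{LSS} proved both assertions when $K=\mathbb C$ and $p\leq h+2$. Linshaw and Song \cite{LS2} proved them for all $K$ and $p$, and gave a standard monomial basis. Other classical groups are treated for $d=1$ in \cite{LS1,LS3,N}, and the finite jet schemes of $Pf_{h+2}$ are studied in \cite{DS}. In this paper we settle the symplectic case for every $d$.

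\subsection{Standard monomials for arcs in two variables}
Let $d=2$, call the variables $s,t$, and expand the generic alternating matrix as $x(s,t)=\sum_k x_k(t)s^k$. Our generators are the coefficients of the series $\pf_I(x_k(t))$ with $2\leq |I|\leq h$. In Section \ref{sec:standard} we single out certain products of these coefficients by explicit linear inequalities, and call them standard. The following result is proved in Section \ref{sec:basis}.

\begin{thm}\label{thm:standard}
For all $h$ and $p$, the standard monomials form a basis of $K[J^2_\infty(Pf_{h+2})]$.
\end{thm}

The same monomials give a basis over $\mathbb Z$, and they yield a formula for the Hilbert series (Corollary \ref{cor:hilbert}). That they span depends on a divisibility statement, Lemma \ref{lem:key}, which is proved in Sections \ref{sec:pairs} and \ref{sec:key}.

\subsection{Application in invariant theory}
In Section \ref{sec:app} we deduce the fundamental theorems in two variables.

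\begin{thm}\label{thm:main}
Let $d=2$, and let $h$ and $p$ be arbitrary.
\begin{enumerate}
\item The elements $X^{(\alpha)}_{uv}$, $\alpha\in\Zplus^2$, generate $K[J^2_\infty(V)]^{J^2_\infty(G)}$.
\item The coefficients of the series $\pf_I(X)$, $|I|=h+2$, generate all relations among them.
\item The images of the standard monomials form a basis of $K[J^2_\infty(V)]^{J^2_\infty(G)}$.
\end{enumerate}
In particular, $J^2_\infty(V)/\!\!/J^2_\infty(G)\cong J^2_\infty(V/\!\!/G)$, and this scheme is integral.
\end{thm}

The fundamental theorems of \cite{LS2} follow by setting one variable equal to zero. We also show in Section \ref{sec:app} that no further variable can be added unless $V/\!\!/G$ is an affine space. The complete answer is as follows.

\begin{thm}\label{thm:class}
For $d\geq1$, even $h\geq 2$, and $p\geq 1$, the following are equivalent.
\begin{enumerate}
\item The FFT holds for $J^d_\infty(G)$ acting on $J^d_\infty(V)$, that is, $Q$ is surjective.
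\item The SFT holds, that is, $Q$ is injective.
\item The scheme $J^d_\infty(Pf_{h+2})$ is reduced.
\item $d\leq 2$ or $p\leq h+1$.
\end{enumerate}
\end{thm}

Although $J^2_\infty=J^1_\infty\circ J^1_\infty$, the theorem of \cite{LS2} cannot be applied twice, since the arc space of a Pfaffian variety is not a Pfaffian variety. The difficulty is to control Pfaffians of all sizes at once. We do this by attaching to $\pf_I(x_k(t))$ an interval of $|I|$ consecutive integers whose center depends only on $k$. The overlap of two such intervals governs the relations between the corresponding Pfaffians. The same intervals describe their leading terms in $\B$.

The proof uses several ideas from earlier work. The overall plan (a spanning set, leading terms, and division by a Pfaffian) is that of \cite{DCP,LS2}, and Lemma \ref{lem:relations}(1) is a form of the basic relation in \cite[Section 2]{LS2}. Describing dual spaces by symmetric polynomials that vanish on diagonals goes back to Feigin and Stoyanovsky \cite{FS}. This method was combined with toric degenerations of one-variable arc spaces in \cite{Ma,DFMM}, and the relations in Section \ref{sec:pairs} are variants of the semi-infinite Pl\"ucker relations of \cite{FM}. The numbers in \eqref{eq:overlap}, and the idea of degenerating two currents in opposite orders, appear for a pair of scalar currents in the work of Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT}. Our leading terms are in the spirit of \cite{SS}, and tableaux supported on intervals were studied in \cite{T}. The dimension count in Proposition \ref{prop:three} is of the kind used in \cite{Mu,Y}.

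\section{Standard monomials}\label{sec:standard}

In Sections \ref{sec:standard}, \ref{sec:basis}, \ref{sec:pairs} and \ref{sec:key} we take $d=2$. The variable $x_{uv}^{(k,n)}$ has degree $1$, $s$-weight $k$ and $t$-weight $n$. These three gradings descend to $\R_h$, and the homogeneous components are finite-dimensional.

Let $E=K^{\oplus p}$ with basis $e_1,\dots,e_p$. For $I\subset[p]$, let $e_I\in\Ex E$ be the product of the $e_u$, $u\in I$, in increasing order. Let $\iota_u$ be contraction with the $u$th dual basis vector. For $U\subset[p]$, let $\iota_U$ be the composite of the $\iota_u$, $u\in U$, in increasing order. For a two-form $z=\sum_{u<v}z_{uv}e_u\wedge e_v$ with coefficients in a commutative ring, put
$$z^{[j]}=\sum_{|I|=2j}\pf_I(z)e_I.$$
Over $\mathbb Q$ this is $z^j/j!$. Hence the following identities hold over any ring:
$$(z+w)^{[j]}=\sum_i z^{[i]}w^{[j-i]},\qquad z^{[i]}z^{[j]}=\binom{i+j}{i}z^{[i+j]},\qquad \iota_u z^{[j]}=(\iota_uz)z^{[j-1]}.$$
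By expansion of Pfaffians along a row, $z^{[j]}=0$ implies $z^{[j+1]}=0$. We regard $x(s,t)$ and the $x_k(t)$ as two-forms.

\subsection{Generators}
A \emph{column} is a pair $C=(k,I)$ with $k\geq 0$, $I\subset [p]$, $|I|=2j$ and $1\leq j\leq r$. We call $k$ its \emph{level} and $2j$ its \emph{size}, and we put
$$P_C(t)=\pf_I(x_k(t))=\sum_{n\geq0}P_C^{(n)}t^n.$$
The \emph{row set} of $C$ is the interval of positive integers
$$R(C)=\{(k+1)r-j+1,\ \dots,\ (k+1)r+j\}.$$
Either endpoint of $R(C)$ determines $k$ and $j$. We place the elements of $I$ in increasing order in the rows $\rho\in R(C)$, and write $C(\rho)$ for the entry in row $\rho$. By convention $C(\rho)=0$ for $\rho<\min R(C)$. If $C$ and $D$ have sizes $2i$ and $2j$, then
\begin{equation}\label{eq:overlap}
|R(C)\cap R(D)|=\begin{cases}2\min(i,j)&\text{if the levels are equal,}\\ \max(i+j-r,0)&\text{if the levels differ by }1,\\ 0&\text{otherwise.}\end{cases}
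\end{equation}

\subsection{Ordering}
For columns we write $C<D$ if $\max R(C)>\max R(D)$, or if $R(C)=R(D)$ and $C(\rho)<D(\rho)$ in the first row where they differ. A \emph{tableau} is a finite multiset of columns. We always list it as $T=(C_1,\dots,C_m)$ with $C_1\leq\dots\leq C_m$.

A \emph{cell} is a pair $(\rho,u)$ with $\rho\geq1$ and $u\in[p]$. List the cells by increasing $\rho$, and for fixed $\rho$ by decreasing $u$. A \emph{content} is a finitely supported function from cells to $\Zplus$. We write $\mu\prec\mu'$ if $\mu$ takes the \emph{larger} value at the first cell where $\mu$ and $\mu'$ differ. For a sequence of columns $T=(C_1,\dots,C_m)$, put
$$S_{\rho u}(T)=\{a\mid \rho\in R(C_a),\ C_a(\rho)=u\}.$$
The content of $T$ is the function $(\rho,u)\mapsto|S_{\rho u}(T)|$.

A \emph{prefix} $\kappa=(R;u_1,\dots,u_l)$ consists of the row set and the first $l\geq1$ entries of some column. Prefixes with larger $\max R$ come first. Those with the same $R$ are put in dictionary order, in which a word precedes its extensions. Let $N_\kappa(T)$ be the number of columns of $T$ with prefix $\kappa$.

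To a tableau $T$ whose columns have levels $k_a$ and sizes $2j_a$ we attach the following numbers, in this order:
\begin{itemize}
\item[(i)] $\sigma(T)=\sum_a j_ak_a^2$;
\item[(ii)] the numbers of columns of size $2r$, of size $2r-2$, \dots, of size $2$;
\item[(iii)] the values of the content of $T$, in the order of the cells;
\item[(iv)] the $N_\kappa(T)$, in the order of the prefixes.
\end{itemize}
Only finitely many of them are nonzero. We write $T\prec T'$ if the first of these numbers that distinguishes $T$ from $T'$ is \emph{larger} for $T$. This is a total order. All the numbers are additive, so $T\prec T'$ implies $T\cup T_0\prec T'\cup T_0$ for the union of multisets.

\subsection{Relations}
\begin{lemma}\label{lem:relations}
Let $A$ be a commutative $K$-algebra, let $z(t),w(t)\in\Ex^2E\otimes A[[t]]$, and let $U\subset[p]$.
\begin{enumerate}
\item If $z(t)^{[i+1]}=0$ and $|U|\leq 2j$, then $z(t_1)^{[i]}\wedge\iota_U z(t_2)^{[j]}$ is divisible by $(t_1-t_2)^{2j-|U|}$.
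\item If $z(t)^{[l]}w(t)^{[r+1-l]}=0$ for $0\leq l\leq r+1$, and $|U|\leq i+j-r$, then $z(t_1)^{[i]}\wedge\iota_U w(t_2)^{[j]}$ is divisible by $(t_1-t_2)^{i+j-r-|U|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t_1=t$, $t_2=t+\tau$ and $z=z(t)$. For any two-form $\omega$, induction on $|U|$ shows that $\iota_U\omega^{[j]}$ is a linear combination, over the coefficient ring, of products
\begin{equation}\label{eq:contract}
\iota_{u_1}\omega\wedge\dots\wedge\iota_{u_e}\omega\wedge \omega^{[f]},\qquad e+2f=2j-|U|,\quad f\geq j-|U|.
\end{equation}

(1) Write $z(t+\tau)=z+\tau z_1+\tau^2z_2+\cdots$. For $l\geq1$ we have $z(t+\tau)^{[i+l]}=0$. In its coefficient of $\tau^l$, every term other than $z^{[i]}z_1^{[l]}$ has a factor $z^{[i']}$ with $i'>i$. Hence $z^{[i]}z_1^{[l]}=0$. Also $z^{[i]}z^{[l]}=0$, so
$$z^{[i]}z(t+\tau)^{[f]}=\tau^{2f}z^{[i]}(z_2+\tau z_3+\cdots)^{[f]}.$$
Moreover $z^{[i]}\iota_uz=\iota_uz^{[i+1]}=0$. So after multiplication by $z^{[i]}$, each factor $\iota_uz(t+\tau)$ may be replaced by $\iota_u(z(t+\tau)-z)$. It follows that $z^{[i]}$ times the product \eqref{eq:contract}, with $\omega=z(t+\tau)$, is divisible by $\tau^{e+2f}$.

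(2) For an indeterminate $\lambda$ we have $(z+\lambda w(t))^{[r+1]}=0$, and the higher divided powers vanish too. Thus $z^{[i]}w(t)^{[l]}=0$ for $l>r-i$, and
$$z^{[i]}w(t+\tau)^{[f]}=\sum_{l\leq r-i}z^{[i]}w(t)^{[l]}\big(w(t+\tau)-w(t)\big)^{[f-l]}.$$
This is divisible by $\tau^{f-r+i}$. Now use $f\geq j-|U|$.
\end{proof}

\subsection{Standard monomials}
For columns $C,D$ with $\max R(C)\geq\max R(D)$, put
\begin{equation}\label{eq:gamma}
\gamma(C,D)=\#\{\rho\in R(C)\cap R(D)\mid C(\rho-1)<D(\rho)<C(\rho)\}.
\end{equation}
Note that $\gamma(C,C)=0$. For a tableau $T=(C_1,\dots,C_m)$ and $\bn\in\Zplus^m$, put
$$P_T=\prod_aP_{C_a}(t_a),\qquad P_T^{(\bn)}=\prod_aP_{C_a}^{(n_a)},\qquad \Pi_T=\prod_{a<b}(t_a-t_b)^{\gamma(C_a,C_b)}.$$

\begin{defn}\label{def:standard}
The pair $(T,\bn)$ and the monomial $P_T^{(\bn)}$ are \emph{standard} if
\begin{enumerate}
\item $n_a\geq\sum_{b>a}\gamma(C_a,C_b)$ for all $a$, and
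\item $n_a\geq n_{a+1}$ whenever $C_a=C_{a+1}$.
\end{enumerate}
\end{defn}

For example, let $h=2$ and $p=4$. The only nonzero values of $\gamma(C,D)$ with $C<D$ are
$$\gamma\big((k,\{1,4\}),(k,\{2,3\})\big)=\gamma\big((k+1,\{3,4\}),(k,\{1,2\})\big)=1.$$

Let $\Lambda_T\subset K[t_1,\dots,t_m]$ be the ring of polynomials that are symmetric in each group of variables belonging to equal columns. It contains $\Pi_T$. Use the lexicographic monomial order with $t_1>\dots>t_m$. Then $(T,\bn)$ is standard exactly when $t^{\bn}$ is the leading monomial of a nonzero element of $\Pi_T\Lambda_T$.

Call a linear functional $\phi$ on $\R_h$ \emph{homogeneous} if it vanishes on all homogeneous components but one. Applying it coefficientwise gives polynomials $\phi(P_T)\in\Lambda_T$. The next lemma is proved in Section \ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $\phi$ be a homogeneous functional on $\R_h$ and let $T$ be a tableau. If $\phi(P_{T'})=0$ for all $T'\prec T$, then $\Pi_T$ divides $\phi(P_T)$.
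\end{lemma}

\begin{lemma}\label{lem:span}
The standard monomials span $\R_h$.
\end{lemma}
\begin{proof}
Otherwise some homogeneous functional $\phi\neq0$ kills all of them. Every monomial in the variables $x_{uv}^{(k,n)}$ is a coefficient of some $P_T$. Only finitely many tableaux give elements of a fixed degree and $s$-weight. So there is a $\prec$-smallest $T$ with $\phi(P_T)\neq0$. By Lemma \ref{lem:key}, $\phi(P_T)\in\Pi_T\Lambda_T$. If $t^\bn$ is its leading monomial, then $P_T^{(\bn)}$ is standard and $\phi(P_T^{(\bn)})\neq0$, a contradiction.
\end{proof}

\section{A canonical basis}\label{sec:basis}

\subsection{Leading terms}
We rename the variables of $\B$. Define series $y_{\rho u}(t)$, one for each cell, by
$$a_{u,2l-1}=\sum_{i\geq0}y_{2ir+r+1-l,\,u}(t)\,s^i,\qquad a_{u,2l}=\sum_{i\geq0}y_{2ir+r+l,\,u}(t)\,s^i\qquad(1\leq l\leq r).$$
Then $\B$ is the polynomial ring in the coefficients of the $y_{\rho u}(t)$. Put $y_\rho(t)=\sum_uy_{\rho u}(t)e_u$. Taking the coefficient of $s^k$ in $X$ gives
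\begin{equation}\label{eq:Qx}
Q(x_k(t))=\sum_{\rho=1}^{(k+1)r}\pm\, y_\rho(t)\wedge y_{2(k+1)r+1-\rho}(t).
\end{equation}

Grade $\B$ by contents, so that each coefficient of $y_{\rho u}(t)$ counts once at the cell $(\rho,u)$. For $0\neq f\in\B$, let $\Ld(f)$ be its nonzero component of $\prec$-largest content. Then $\Ld(fg)=\Ld(f)\Ld(g)$. Put
$$M_C(t)=\prod_{\rho\in R(C)}y_{\rho,C(\rho)}(t)=\sum_nM_C^{(n)}t^n,$$
and define $M_T$ and $M_T^{(\bn)}$ in the same way as $P_T$ and $P_T^{(\bn)}$.

\begin{lemma}\label{lem:leading}
Let $C=(k,I)$. In the minor $\det(y_{\rho u}(t))_{\rho\in R(C),\,u\in I}$, the term $M_C(t)$ has strictly larger content than every other term. Moreover $\Ld(Q(P_C^{(n)}))=\pm M_C^{(n)}$.
\end{lemma}
\begin{proof}
Any other term of the minor has a larger entry in the first row where it differs from $C$, so its content is smaller for $\prec$. Let $|I|=2j$. By \eqref{eq:Qx}, $Q(P_C(t))$ is a signed sum of minors, one for each choice of $j$ of the pairs $\{\rho,2(k+1)r+1-\rho\}$. The $j$ innermost pairs make up $R(C)$. Every other choice involves a row $\rho<\min R(C)$, and so contributes only terms of smaller content.
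\end{proof}

\subsection{Tableaux with a given content}
Fix a content $\mu$, and take $\mu(\rho,u)$ variables $z_{\rho ui}$ for each cell. Let $\Lambda_\mu$ be the ring of polynomials in all these variables that are symmetric in the variables of each cell. By symmetry, each $\psi\in\Lambda_\mu$ defines a linear functional $\langle\psi,\cdot\rangle$ on $\B$ that vanishes on the other contents and satisfies
$$\Big\langle\psi,\ \prod_{\rho,u,i}y_{\rho u}(z_{\rho ui})\Big\rangle=\psi.$$
For a sequence of columns $T$ of content $\mu$, write $\psi(T)=\langle\psi,M_T\rangle$. This is the polynomial obtained from $\psi$ by substituting the $t_a$, $a\in S_{\rho u}(T)$, for the variables of the cell $(\rho,u)$.

\begin{prop}\label{prop:triangular}
Let $T$ be a tableau of content $\mu$ and let $g\in\Lambda_T$. There is $\psi\in\Lambda_\mu$ such that $\psi(T)=g\,\Pi_T$, and $\psi(T')=0$ for every tableau $T'\prec T$ of content $\mu$.
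\end{prop}
\begin{proof}
The columns whose row set begins at $\rho$ are obtained from the columns meeting row $\rho$ by removing those that begin earlier. A row set is determined by its first element. By induction on $\rho$, all tableaux $T'=(C'_1,\dots,C'_m)$ of content $\mu$ therefore have the same sequence of row sets. In particular they are compared by the numbers $N_\kappa$ alone.

Let $\cS$ be a set of such tableaux. A \emph{selection} on $\cS$ is a rule $A$ that assigns to each $T'\in\cS$ a subset of $[m]$, of cardinality independent of $T'$. The coefficients of
$$f_A(z)=\prod_{a\in A}(z-t_a)$$
are functions $\cS\to K[t_1,\dots,t_m]$. We say that an algebra of such functions \emph{contains} $A$ if it contains these coefficients. By multiplication and division of monic polynomials, this property is preserved by disjoint unions and by passing from $B\subset A$ to $A\setminus B$.

Let $\kappa_1<\dots<\kappa_N$ be all the prefixes whose row set occurs in $T$, and put $A_\kappa(T')=\{a\mid C'_a\text{ has prefix }\kappa\}$. Let $\cS_i$ be the set of tableaux $T'$ of content $\mu$ with $N_{\kappa_j}(T')=N_{\kappa_j}(T)$ for all $j\leq i$. Let $\Gamma_i$ be the smallest algebra of functions on $\cS_i$ that contains all the selections $S_{\rho u}$ and $A_{\kappa_1},\dots,A_{\kappa_i}$. Then $\cS_N=\{T\}$ and $g\in\Gamma_N$. At the other end, $\Gamma_0$ consists of the functions $T'\mapsto\psi(T')$ with $\psi\in\Lambda_\mu$. By the induction in the first paragraph, $\Gamma_0$ contains $A_R=\{a\mid R(C_a')=R\}$ for each row set $R$.

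We describe a step from $\Gamma_i$ to $\Gamma_{i-1}$. Suppose that $\kappa=\kappa_i$ has row set $R$ and ends with the entry $u$ in row $\rho$. Define
\begin{align*}
A&=\{a\in A_R\mid C'_a\text{ agrees with $\kappa$ in the rows before $\rho$, and }C'_a(\rho)\geq u\},\\
B&=\{b\in S_{\rho u}\mid\text{the prefix of $C'_b$ ending in row $\rho$ is }\geq\kappa\}.
\end{align*}
Then $A\cap B=A_\kappa$. Let $\kappa^-$ be $\kappa$ with its last entry deleted, and read $A_{\kappa^-}$ as $A_R$ if no entry remains. The sets $A$ and $B$ are obtained from $A_{\kappa^-}$ and $S_{\rho u}$, respectively, by removing disjoint subsets of the form $A_{\kappa'}$ with $\kappa'<\kappa$. So both are selections on $\cS_{i-1}$ contained in $\Gamma_{i-1}$.

Let $\theta\in\Gamma_i$. Write $\theta=\Theta(f_{A_\kappa})$, where $\Theta$ is a polynomial over $\Gamma_{i-1}$ in the coefficients of a monic polynomial of degree $N_\kappa(T)$. On $\cS_{i-1}$ form the following sum of Sylvester type:
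$$\theta'=\sum_{Z\subset A,\ |Z|=N_\kappa(T)}\Theta(f_Z)\prod_{a\in A\setminus Z}\frac{f_B(t_a)}{f_Z(t_a)}.$$
Treat the coefficients of $\Theta$ and $f_B$ for a moment as indeterminates over $\mathbb Z$. The sum is symmetric in the $t_a$, $a\in A$, and its product with their Vandermonde determinant is an alternating polynomial. So the sum is itself a symmetric polynomial in these variables. It follows that $\theta'\in\Gamma_{i-1}$.

The term indexed by $Z$ vanishes unless $Z\supset A\cap B=A_\kappa$. Hence $\theta'(T')=0$ if $N_\kappa(T')>N_\kappa(T)$, while on $\cS_i$ we have
$$\theta'=\theta\,\pi_\kappa,\qquad \pi_\kappa=\prod_{a\in A\setminus A_\kappa}\ \prod_{b\in B\setminus A_\kappa}(t_a-t_b).$$

Start with $g\in\Gamma_N$ and apply this step for $i=N,\dots,1$. We obtain $\psi\in\Lambda_\mu$ with $\psi(T)=g\prod_\kappa\pi_\kappa(T)$. If $T'\prec T$, then $T'\in\cS_{i-1}$ and $N_{\kappa_i}(T')>N_{\kappa_i}(T)$ for some $i$, so $\psi(T')=0$.

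It remains to identify $\prod_\kappa\pi_\kappa(T)$. The ordered pair $(a,b)$ contributes one factor $t_a-t_b$ for each row $\rho\in R(C_a)\cap R(C_b)$ with the following two properties:
\begin{itemize}
\item $C_a(\rho-1)<C_b(\rho)<C_a(\rho)$;
\item the prefix of $C_b$ ending in row $\rho$ is greater than $\kappa$, where $\kappa$ has row set $R(C_a)$ and consists of the entries of $C_a$ before row $\rho$ followed by $C_b(\rho)$.
\end{itemize}
The first property ensures that $\kappa$ is a prefix. Given the first property, the second is equivalent to $C_a<C_b$. So the product is $\Pi_T$.
\end{proof}

\begin{lemma}\label{lem:indep}
The elements $M_T^{(\bn)}$, for standard pairs $(T,\bn)$, are linearly independent.
\end{lemma}
\begin{proof}
Suppose that there is a nontrivial relation. We may assume that all its terms have the same content. Let $T$ be the $\prec$-largest tableau that occurs, and let $\bn$ be the lexicographically smallest exponent that occurs with $T$. Choose $g\in\Lambda_T$ so that $g\Pi_T$ has leading monomial $t^\bn$, and take $\psi$ as in Proposition \ref{prop:triangular}. The number $\langle\psi,M_{T'}^{(\bn')}\rangle$ is the coefficient of $t^{\bn'}$ in $\psi(T')$. Among the terms of the relation it is nonzero exactly for $(T',\bn')=(T,\bn)$, a contradiction.
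\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
Let $f=\sum c_{T,\bn}P_T^{(\bn)}$ be a nontrivial combination of standard monomials, and let $\mu$ be the largest content of a tableau that occurs. By Lemmas \ref{lem:leading} and \ref{lem:indep}, $Q(f)\neq0$ and
\begin{equation}\label{eq:Ld}
\Ld(Q(f))=\sum_{T\text{ of content }\mu}\ \sum_{\bn}\pm c_{T,\bn}M_T^{(\bn)}.
\end{equation}
So the standard monomials are linearly independent. They span by Lemma \ref{lem:span}.
\end{proof}

Let $\T\subset\B$ be the subalgebra generated by all the $M_C^{(n)}$.

\begin{thm}\label{thm:sagbi}
For $d=2$ the map $Q$ is injective. The elements $\Ld(g)$ with $0\neq g\in\im Q$ are exactly the nonzero elements of $\T$ that are homogeneous for the grading by contents.
\end{thm}
\begin{proof}
Injectivity and one inclusion follow from \eqref{eq:Ld}. Conversely, a homogeneous element of $\T$ is a combination of monomials $M_T^{(\bn)}$ of a single content. Replacing each of them by the corresponding $\pm Q(P_T^{(\bn)})$ gives the required $g$.
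\end{proof}

Counting the standard monomials gives the Hilbert series.

\begin{cor}\label{cor:hilbert}
Let $z,q_1,q_2$ record the degree, the $s$-weight and the $t$-weight. The Hilbert series of $K[J^2_\infty(Pf_{h+2})]$ is
$$\sum_{(m_C)}q_2^{\,\sum_{C<D}\gamma(C,D)m_Cm_D}\prod_{C=(k,I)}\frac{(zq_1^k)^{m_C|I|/2}}{(1-q_2)(1-q_2^2)\cdots(1-q_2^{m_C})}.$$
The sum runs over the finitely supported families of nonnegative integers indexed by columns.
\end{cor}

\begin{remark}
The ring $\R_h$ and the standard monomials are defined over $\mathbb Z$, and each homogeneous component of this integral form is a finitely generated abelian group. Theorem \ref{thm:standard} holds in every characteristic, so the standard monomials are also a $\mathbb Z$-basis of the integral form.
\end{remark}

\section{Application}\label{sec:app}

\subsection{Arc spaces and principal $G$-bundles}
The next two lemmas hold for all $d$. We use that $J^d_\infty$ preserves products, and that for an open subscheme $Y'\subset Y$ the scheme $J^d_\infty(Y')$ is the inverse image of $Y'$ in $J^d_\infty(Y)$.

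\begin{lemma}\label{lem:retract}
Let $d'\leq d$ and $p'\leq p$. Each of the properties (1), (2), (3) in Theorem \ref{thm:class} passes from $(d,h,p)$ to $(d',h,p')$.
\end{lemma}
\begin{proof}
Including the smaller set of variables in the larger one induces maps on the rings $\R_h$ and on the invariant rings. Setting the extra variables equal to zero gives left inverses to these maps. All of them commute with $Q$.
\end{proof}

For $I\subset[p]$ with $|I|=h$, let $\Delta_I\in\R_h$ be the constant term of the series $\pf_I(x)$.

\begin{lemma}\label{lem:local}
The map $Q$ induces an isomorphism $(\R_h)_{\Delta_I}\cong(\B_{Q(\Delta_I)})^{J^d_\infty(G)}$.
\end{lemma}
\begin{proof}
Let $Y\subset Pf_{h+2}$ be the open subscheme where $\pf_I$ is invertible, and let $V_I\subset V$ be its inverse image. An $A$-point of $Y$ is an alternating form on $A^p$ that is nondegenerate on $A^I$ and zero on the orthogonal complement of $A^I$. Indeed, the entries of the form on that complement are $\pm\pf_{I\cup\{u,v\}}/\pf_I$. Its lifts to $V_I(A)$ correspond to the isometries $A^I\to W\otimes A$.

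A nondegenerate alternating form over a local ring has a symplectic basis. Hence $V_I\to Y$ is a principal $G$-bundle that is locally trivial in the Zariski topology. Therefore $J^d_\infty(V_I)\to J^d_\infty(Y)$ is a Zariski locally trivial principal $J^d_\infty(G)$-bundle. The invariant functions on its total space are the functions on its base.
\end{proof}

\subsection{Invariants in two variables}
Let $d=2$ and $p\geq h$. Put $C_0=(0,\{p-h+1,\dots,p\})$ and $\Delta=Q(P_{C_0}^{(0)})$.

\begin{lemma}\label{lem:divide}
If $f\in\B$ and $\Delta f\in\im Q$, then $f\in\im Q$.
\end{lemma}
\begin{proof}
We may assume that $f$ is nonzero and homogeneous for the degree and the $s$-weight. Both are determined by the content, and only finitely many contents have a given degree and $s$-weight. We use induction on the content of $\Ld(f)$.

Let $\eta(t)=y_{1,p-h+1}(t)=\sum\eta^{(n)}t^n$. A column that meets row $1$ has level $0$ and size $h$. If its first entry is $p-h+1$, it equals $C_0$. Thus the algebra $\T'$ generated by the $M_C^{(n)}$ with $C\neq C_0$ does not involve $\eta$. On the other hand, $M_{C_0}(t)=\eta(t)\zeta(t)$, where $\zeta$ does not involve $\eta$ and $\zeta^{(0)}\neq0$.

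By Theorem \ref{thm:sagbi} there is a polynomial $\Phi$ with coefficients in $\T'$ such that
$$M_{C_0}^{(0)}\Ld(f)=\pm\Ld(\Delta f)=\Phi(M_{C_0}^{(0)},M_{C_0}^{(1)},\dots).$$
Set $\eta^{(0)}=0$. Then $M_{C_0}^{(0)}$ vanishes. For $n\geq1$, the element $M_{C_0}^{(n)}$ becomes $\eta^{(n)}\zeta^{(0)}+\dots+\eta^{(1)}\zeta^{(n-1)}$, and these elements are algebraically independent over $\T'$. So $\Phi$ is divisible by its first variable, and $\Ld(f)\in\T$.

By Theorem \ref{thm:sagbi} again, $\Ld(f)=\Ld(g)$ for some $g\in\im Q$, which we may take of the same degree and $s$-weight as $f$. Either $f=g$, or the induction hypothesis applies to $f-g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:standard} and \ref{thm:sagbi}, it remains to show that $Q$ is surjective. By Lemma \ref{lem:retract} we may assume $p\geq h$. If $f$ is invariant, then $\Delta^nf\in\im Q$ for some $n$ by Lemma \ref{lem:local}. Applying Lemma \ref{lem:divide} $n$ times gives $f\in\im Q$.
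\end{proof}

\subsection{Three or more variables}
\begin{prop}\label{prop:three}
For $(d,h,p)=(3,2,4)$, the map $Q$ is not surjective and the ring $\R_2$ is not reduced.
\end{prop}
\begin{proof}
Give $x^{(\alpha)}_{uv}$ the weight $|\alpha|$. Let $q_0,q_1,q_2,\dots$ be the coefficients of the series $x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}$, listed by nondecreasing weight. Only $q_0$ has weight zero. Put $S=\R/(q_0)$, and let $\fa\subset S$ be the ideal generated by the six variables $x_{uv}^{(0)}$. For an $S$-module $M$, let $H_i^m(M)$ be the Koszul homology of $q_1,\dots,q_m$ on $M$, and put $H_i(M)=\varinjlim_mH_i^m(M)$. Thus $H_0(S)=\R_2$.

\emph{Step 1. If $M$ is graded by nonnegative weights and $H_i(M)=0$, then $H^m_j(M)=0$ for all $m$ and all $j\geq i$.} This is the usual rigidity of Koszul homology, and it follows from the exact sequences
$$H^m_j(M)\xrightarrow{\ q_{m+1}\ }H^m_j(M)\longrightarrow H_j^{m+1}(M)\longrightarrow H^m_{j-1}(M).$$
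Suppose that some $H^m_i(M)$ is nonzero, and take the least weight in which this happens for any $m$. In that weight all the maps $H_i^m(M)\to H_i^{m+1}(M)$ are injective, so $H_i(M)\neq0$. Hence all $H_i^m(M)$ vanish. Then the maps $H^m_{i+1}(M)\to H^{m+1}_{i+1}(M)$ are surjective, so all $H^m_{i+1}(M)$ vanish by induction on $m$. Now repeat.

\emph{Step 2. $H_1(S)\neq0$.} Otherwise $q_0,\dots,q_m$ is a regular sequence for every $m$, by Step 1. There are $\binom{12}{3}=220$ coefficients of weight at most $9$. They all lie in the ideal generated by the variables of weight at most $4$, and there are $6\binom73=210$ of these. In a polynomial ring in finitely many variables, an ideal of height $210$ cannot contain a regular sequence of length $220$.

\emph{Step 3. The local cohomology modules $H^0_\fa(\R_2)$ and $H^1_\fa(\R_2)$ are nonzero.} After $x_{12}^{(0)}$ is inverted, the $q_m$ can replace the $x_{34}^{(\alpha)}$ as polynomial variables. The same holds for the other five generators of $\fa$. So $H_i(S)$ is $\fa$-torsion for $i\geq 1$. Also, $S$ is a polynomial ring over the five-dimensional Cohen--Macaulay ring $K[x_{uv}^{(0)}]/(q_0)$. So $H^j_\fa(S)=0$ for $j\neq5$, and $M=H^5_\fa(S)$ is graded by nonnegative weights.

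Tensor the Koszul complex of $q_1,q_2,\dots$ on $S$ with the \v Cech complex of the six generators of $\fa$. The latter is bounded, so both spectral sequences converge. One of them identifies the total cohomology in degree $n$ with $H_{5-n}(M)$. The other has $E_2^{j,-i}=H^j_\fa(H_i(S))$. This vanishes when $i$ and $j$ are both positive, so the spectral sequence degenerates. Therefore
$$H_6(M)\cong H_1(S),\qquad H_5(M)\cong H^0_\fa(\R_2),\qquad H_4(M)\cong H^1_\fa(\R_2).$$
The first module is nonzero by Step 2. The other two are then nonzero by Step 1.

\emph{Step 4. $Q$ is not surjective.} Since $H^1_\fa(\R_2)\neq0$, there is a regular function $g$ on $\Spec\R_2\setminus V(\fa)$ that does not come from $\R_2$. Its pullback $f$ is invariant and lies in each localization $\B_{X_{uv}^{(0)}}$. As $X^{(0)}_{12}$ and $X^{(0)}_{34}$ are coprime, $f\in\B$. If $f=Q(g')$ with $g'\in\R_2$, then $g=g'$ on each chart $x_{uv}^{(0)}\neq0$ by Lemma \ref{lem:local}. This contradicts the choice of $g$.

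\emph{Step 5. $\R_2$ is not reduced.} Take $0\neq g\in H^0_\fa(\R_2)$, and choose $n$ with $(x_{uv}^{(0)})^ng=0$ for all $u<v$. Then $Q(g)=0$, so $g$ has zero constant term. The translation $x(s)\mapsto x(s+z)$ defines a ring homomorphism $\delta:\R_2\to\R_2[[z_1,z_2,z_3]]$ that reduces to the identity at $z=0$. It gives $x_{uv}(z)^n\delta(g)=0$. Suppose that a prime $\mathfrak p$ does not contain $g$. Since $(\R_2/\mathfrak p)[[z_1,z_2,z_3]]$ is a domain, $\mathfrak p$ contains every $x_{uv}^{(\alpha)}$. Then $g\in\mathfrak p$, which is absurd. So $g$ is nilpotent.
\end{proof}

\begin{lemma}\label{lem:rank}
Each of the properties (1) and (3) in Theorem \ref{thm:class} passes from $(d,h+2,p+2)$ to $(d,h,p)$.
\end{lemma}
\begin{proof}
Let $V'=(W\oplus K^{\oplus2})^{\oplus(p+2)}$, and let $\xi$ be the pairing of the last two vectors. On the open set $V'_\xi$ these two vectors span a nondegenerate plane, whose orthogonal complement is locally isometric to $W$. Projecting the first $p$ vectors to this complement gives locally defined morphisms $V'_\xi\to V$, any two of which differ by a $G$-valued function. So an invariant $f\in\B$ defines a function $f'$ on $J^d_\infty(V'_\xi)$ that is invariant under $J^d_\infty(Sp_{h+2})$. For large $n$, $(\xi^{(0)})^nf'$ is a polynomial invariant.

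Restrict to the arcs whose first $p$ vectors lie in $W$ and whose last two vectors are the constant standard basis of $K^{\oplus 2}$. Then $(\xi^{(0)})^nf'$ restricts to $f$. The coefficients of the pairings on $V'$ restrict to constants or to the $X_{uv}^{(\alpha)}$. This proves the assertion about (1).

On alternating matrices, the same projection is given by
$$\bar x_{uv}=\pf_{\{u,v,p+1,p+2\}}(x)/x_{p+1,p+2},\qquad\text{so that}\qquad \pf_I(\bar x)=\pf_{I\cup\{p+1,p+2\}}(x)/x_{p+1,p+2}.$$
It defines a morphism from the open subscheme $x_{p+1,p+2}\neq0$ of $Pf_{h+4}$ to $Pf_{h+2}$. Adding a hyperbolic plane gives a section. So $K[J^d_\infty(Pf_{h+2})]$ embeds in a localization of $K[J^d_\infty(Pf_{h+4})]$, which proves the assertion about (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Since $\B$ is a domain, (2) implies (3). If $d\leq2$, then (1) and (2) hold by Theorem \ref{thm:main} and Lemma \ref{lem:retract}.

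Let $p=h+1$ and let $d$ be arbitrary. Then $\R_h=\R$ is a polynomial ring, so $Q$ is injective by Lemma \ref{lem:local}. Choose two different subsets $I,I'\subset[p]$ of size $h$. The Pfaffians $\Delta_I$ and $\Delta_{I'}$ are irreducible and not proportional. By the same lemma, every invariant comes from $\R_{\Delta_I}\cap\R_{\Delta_{I'}}=\R$. Together with Lemma \ref{lem:retract}, this gives (1) and (2) for $p\leq h+1$.

Finally, let $d\geq3$ and $p\geq h+2$. If (1) or (3) held, it would also hold for $(3,2,4)$ by Lemmas \ref{lem:retract} and \ref{lem:rank}. This contradicts Proposition \ref{prop:three}. So (1) and (3) fail, and hence so does (2).
\end{proof}

\section{Some properties of pairs of columns}\label{sec:pairs}

Fix the row sets $R,R'$ of two columns, with $\max R\geq\max R'$. Put $\ell=|R|$, $\ell'=|R'|$ and $c=|R\cap R'|$, and assume that $c>0$. Let $\cP$ be the set of ordered pairs of columns $(C,D)$ with $R(C)=R$ and $R(D)=R'$. In this section we identify $C$ and $D$ with their sets of entries, so the $e_C\otimes e_D$ form a basis of $H=\Ex^\ell E\otimes\Ex^{\ell'}E$. Put
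$$\beta_m=\binom pm\binom p{\ell+\ell'-m}.$$

\subsection{The sum of the numbers $\gamma(C,D)$}
\begin{lemma}\label{lem:count}
$\sum_{(C,D)\in\cP}\gamma(C,D)\leq\sum_{m=0}^{c-1}\beta_m$.
\end{lemma}
\begin{proof}
We use the reflection principle. Let $\nu=\min R-\min R'$, so that $\ell'-\ell\leq\nu$ and $c=\ell'-\max(\nu,0)$. To $(C,D)$ attach the walk
$$w(u)=|D\cap[u]|-|C\cap[u]|,\qquad 0\leq u\leq p,$$
which goes from $0$ to $\ell'-\ell$. Suppose that the row $\rho$ is counted in \eqref{eq:gamma}, and let $u=D(\rho)$. Then $u\notin C$, $|C\cap[u]|=\rho-\min R$ and $|D\cap[u]|=\rho-\min R'+1$. So the walk steps from $\nu$ to $\nu+1$ at time $u$.

Fix $1\leq n\leq c$ and suppose that $\gamma(C,D)\geq n$. Let $u_0$ be the first time at height $\nu$, let $u_1$ be the next time at height $\nu+1$, let $u_2$ be the next time at height $\nu$, and so on up to $u_{2n-1}$. Put $u_{2n}=p$. Exchange the parts of $C$ and $D$ that lie in the intervals $(u_1,u_2],\dots,(u_{2n-1},u_{2n}]$. If $\nu<0$, do the same in $(0,u_0]$. This reverses the steps of the walk in those intervals.

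The new walk reaches height $|\nu|+i$ for the first time at $u_i$, for $0\leq i\leq 2n-1$. So $(C,D)$ can be recovered from the new pair of sets. The new walk ends at height
$$|\nu|+2n-1+(\nu+1-\ell'+\ell)=\ell+\ell'-2(c-n).$$
Hence the new sets have sizes $c-n$ and $\ell+\ell'-(c-n)$. Thus at most $\beta_{c-n}$ pairs have $\gamma(C,D)\geq n$. Since $\gamma(C,D)\leq c$, summing over $n$ proves the lemma.
\end{proof}

\subsection{A rank estimate}
For $U\subset[p]$ define a linear map
$$g_U:H\to\Ex^{\ell+\ell'-|U|}E,\qquad \omega\otimes\omega'\mapsto\omega\wedge\iota_U\omega'.$$
Let $H_m\subset H$ be the common kernel of the $g_U$ with $|U|\leq m$.

\begin{lemma}\label{lem:codim}
For $0\leq m\leq\min(\ell,\ell')$ we have $\codim H_m\geq\beta_m$.
\end{lemma}
\begin{proof}
Let $\chi(n,k,j)$ be the dimension of the space of $K$-valued polynomial functions of degree at most $j$ on the set of vectors in $\{0,1\}^n$ with exactly $k$ ones. Then
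\begin{equation}\label{eq:frankl}
\chi(n,k,j)\geq\binom nj\qquad\text{for }0\leq j\leq\min(k,n-k).
\end{equation}
This is a known fact about inclusion matrices (see \cite{F}), and we recall a proof by induction on $n$. The case $j=0$ is clear. By the symmetry $z_i\mapsto1-z_i$ we may assume $1\leq j\leq k\leq n-k$. Restricting to $z_n=0$, and considering the multiples of $z_n$, we get
$$\chi(n,k,j)\geq\chi(n-1,k,j)+\chi(n-1,k-1,j-1).$$
The induction hypothesis applies to both terms unless $j=k=n/2$. In that case it applies to the second term, and the first is at least $\chi(n-1,k,j-1)\geq\binom{n-1}{j-1}=\binom{n-1}{j}$. This proves \eqref{eq:frankl}.

Now view $H$ inside $\Ex(E\oplus E')$, where $E'$ is a second copy of $E$. Let $\vartheta$ be the algebra automorphism with $e_u\mapsto e_u$ and $e'_u\mapsto e_u+e_u'$. For $F\in H$ we have $\vartheta(F)=\sum_U\pm g_U(F)\wedge e'_U$, with signs that do not depend on $F$. So $\codim H_m$ is the rank of $\vartheta|_H$ followed by the projection to $E'$-degrees at most $m$.

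We compute this rank in each weight space for the diagonal torus of $GL(E)$. A weight is given by the sets $I=C\cap D$ and $N=(C\cup D)\setminus I$. For $Z\subset N$ put
$$v_Z=\bigwedge_{u\in I}(e_u\wedge e'_u)\wedge\bigwedge_{u\in N}\tilde e_u,$$
where $\tilde e_u=e_u'$ for $u\in Z$ and $\tilde e_u=e_u$ otherwise, and the factors are taken in increasing order of $u$. Then $\vartheta(v_Z)=\sum_{Z'\subset Z}v_{Z'}$. If $|I|\leq m$, the rank on this weight space of $H$ is therefore
$$\chi(|N|,\ell'-|I|,m-|I|)\geq\binom{|N|}{m-|I|}.$$
The right side is the dimension of the same weight space of $\Ex^{\ell+\ell'-m}E\otimes\Ex^mE$. Every weight of the latter space occurs in $H$, so summing over weights gives $\beta_m$.
\end{proof}

\subsection{Divisibility of the first coefficient}
Order $\cP$ totally as follows. Write $(C',D')\lhd(C,D)$ if the content of $(C',D')$ precedes that of $(C,D)$ under $\prec$, or if the contents are equal and $C'<C$.

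Let $\cO$ be the localization of a polynomial ring over $K$ in finitely many variables $t_1,t_2,\dots$ at the prime ideal generated by $\tau=t_1-t_2$. It is a discrete valuation ring. Write the elements of $H\otimes\cO$ as $F=\sum F_{C,D}\,e_C\otimes e_D$, and put
$$L=\{F\in H\otimes\cO\mid \tau^{c-|U|}\text{ divides }g_U(F)\text{ whenever }|U|<c\}.$$

\begin{prop}\label{prop:pair}
Let $F\in L$ and $(C,D)\in\cP$. If $F_{C',D'}=0$ for all $(C',D')\lhd(C,D)$, then $\tau^{\gamma(C,D)}$ divides $F_{C,D}$.
\end{prop}
\begin{proof}
An element lies in $L$ exactly when its image in $(H/H_m)\otimes\cO$ is divisible by $\tau^{c-m}$ for each $m<c$. Using a basis of $H$ adapted to $H_0\supset H_1\supset\cdots$, we see that $(H\otimes\cO)/L$ has length $\sum_{m<c}\codim H_m$.

For fixed $(C,D)$, the coefficients $F_{C,D}$ of the elements $F$ in the statement form an ideal $\tau^{\epsilon(C,D)}\cO$. Filtering by $\lhd$ shows that the same length equals $\sum_\cP\epsilon(C,D)$. Lemmas \ref{lem:count} and \ref{lem:codim} now give
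$$\sum_{\cP}\epsilon(C,D)\geq\sum_{\cP}\gamma(C,D).$$
It therefore suffices to prove that $\epsilon(C,D)\leq\gamma(C,D)$ for every pair, since this forces equality throughout.

Put $Y_R(t)=\bigwedge_{\rho\in R}y_\rho(t)$. The element $\iota_UY_{R'}(t_2)$ is a linear combination of products of all but $|U|$ of the vectors $y_\rho(t_2)$, $\rho\in R'$. In each product at least $c-|U|$ of the factors have $\rho\in R$. After multiplication by $Y_R(t_1)$, each of these factors may be replaced by $y_\rho(t_2)-y_\rho(t_1)$. Hence $\tau^{c-|U|}$ divides $g_U(Y_R(t_1)\otimes Y_{R'}(t_2))$.

Let $\mu$ be the content of $(C,D)$. If the row $\rho$ is counted in \eqref{eq:gamma}, then $\mu(\rho,D(\rho))=1$; let $z_\rho$ be the variable of this cell. Put $\psi=\prod_\rho(t_1-z_\rho)\in\Lambda_\mu[t_1]$, where the product runs over the rows counted. Extend the pairing $K[t_1]$-linearly. By the preceding paragraph,
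$$F=\langle\psi,\ Y_R(t_1)\otimes Y_{R'}(t_2)\rangle\in L.$$
By Lemma \ref{lem:leading}, $F_{C',D'}=0$ if the content of $(C',D')$ precedes $\mu$, and $F_{C',D'}=\psi(C',D')$ if that content equals $\mu$. In particular $F_{C,D}=\tau^{\gamma(C,D)}$.

Suppose that $(C',D')$ has content $\mu$ and $C'<C$. Let $\rho$ be the first row where $C'$ and $C$ differ. Equality of contents forces $\rho\in R'$ and $C'(\rho)=D(\rho)$. Then
$$C(\rho-1)=C'(\rho-1)<D(\rho)<C(\rho).$$
So $\rho$ is counted in \eqref{eq:gamma}, and $z_\rho$ is replaced by $t_1$ in $\psi(C',D')$. Thus $F_{C',D'}=0$. This proves $\epsilon(C,D)\leq\gamma(C,D)$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Let $T=(C_1,\dots,C_m)$, and fix $a<b$ with $\gamma(C_a,C_b)>0$. It suffices to show that $(t_a-t_b)^{\gamma(C_a,C_b)}$ divides $\phi(P_T)$. Put $C=C_a$ and $D=C_b$, so that $C<D$. Let $T_0$ consist of the remaining columns, which keep their variables. We use Section \ref{sec:pairs} with $R=R(C)$ and $R'=R(D)$, and with $t_a,t_b$ in place of $t_1,t_2$. Define $F\in H\otimes\cO$ by
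$$F_{C',D'}=\phi\big(P_{C'}(t_a)P_{D'}(t_b)P_{T_0}\big).$$
Then $F_{C,D}=\phi(P_T)$. By Proposition \ref{prop:pair}, Lemma \ref{lem:key} follows from the next two lemmas.

\begin{lemma}
$F\in L$.
\end{lemma}
\begin{proof}
Regard $\phi$ as a functional on $\R$ that vanishes on $\R[h+2]$. Give $\R$ one more grading, in which $x_{uv}^{(k,n)}$ has $\sigma$-degree $k^2$. The coefficients of $P_{T'}$ then have $\sigma$-degree $\sigma(T')$. Every monomial of $\sigma$-degree greater than $\sigma(T)$ is a coefficient of some $P_{T'}$ with $T'\prec T$, so it is killed by $\phi$.

Let $k$ be the level of $D$, and let $\fb\subset\R$ be the ideal generated by the coefficients of
$$x_{k+1}(t)^{[l]}\,x_k(t)^{[r+1-l]},\qquad 0\leq l\leq r+1.$$
Among $r+1$ integers with a given sum, the sum of squares is smallest exactly when any two differ by at most one. So the displayed series is the part of least $\sigma$-degree in the coefficient of $s^{(r+1)k+l}$ in $x(s,t)^{[r+1]}$. Hence an element of $\fb$ of $\sigma$-degree $\sigma(T)$ is congruent modulo $\R[h+2]$ to a sum of terms of larger $\sigma$-degree. Therefore
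\begin{equation}\label{eq:kill}
\phi\text{ vanishes on the component of $\fb$ of $\sigma$-degree }\sigma(T).
\end{equation}

Let $C$ have level $k'$ and size $2i$, and let $D$ have size $2j$. For $|U|<c$ we have
$$g_U(F)=\phi(\Omega\, P_{T_0}),\qquad \Omega=x_{k'}(t_a)^{[i]}\wedge\iota_U\,x_k(t_b)^{[j]}.$$
All coefficients of $\Omega P_{T_0}$ have $\sigma$-degree $\sigma(T)$. Expand $\Omega$ in powers of $t_a$ and $\tau=t_a-t_b$. Let $f\in\R$ be any coefficient for which the exponent of $\tau$ is less than $c-|U|$. We must show that $\phi(fP_{T_0})=0$. Since $C<D$ and $c>0$, there are two cases.

\emph{Case 1: $k'=k+1$.} Here $c=i+j-r$ by \eqref{eq:overlap}. Lemma \ref{lem:relations}(2), applied over $\R/\fb$, gives $f\in\fb$. Now use \eqref{eq:kill}.

\emph{Case 2: $k'=k$.} Here $i\geq j$ and $c=2j$. Work in the polynomial subring generated by the coefficients of $x_k(t)$, and let $\fb'$ be its ideal generated by the coefficients of $x_k(t)^{[i+1]}$. Lemma \ref{lem:relations}(1) gives $f\in\fb'$. If $i=r$, then $\fb'\subset\fb$, and we use \eqref{eq:kill} again.

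Suppose that $i<r$. As $f$ is homogeneous of degree $i+j$, it is a linear combination of coefficients of series $P_{T_1}$, where $T_1$ has one column of size $2i+2$ and $j-1$ columns of size $2$, all of level $k$. The tableaux $T_1\cup T_0$ and $T$ have the same value of $\sigma$, and the same number of columns of each size greater than $2i+2$. The former has one more column of size $2i+2$. So $T_1\cup T_0\prec T$, and $\phi(fP_{T_0})=0$ by hypothesis.
\end{proof}

\begin{lemma}
If $(C',D')\lhd(C,D)$, then $F_{C',D'}=0$.
\end{lemma}
\begin{proof}
It suffices to show that $\{C',D'\}\prec\{C,D\}$ as tableaux, because then $\{C',D'\}\cup T_0\prec T$. The two pairs have the same row sets, so they have the same numbers (i) and (ii). If their contents differ, we are done.

Assume that the contents are equal and that $C'<C$. Let $\rho$ be the first row where $C'$ and $C$ differ, and let $\kappa$ be the prefix of $C'$ ending in row $\rho$. The columns $C$ and $C'$ have the same prefixes ending before row $\rho$. Apart from $\kappa$ itself, all their other prefixes are greater than $\kappa$.

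We claim that $D$ and $D'$ have the same prefixes $\leq\kappa$. If $R\neq R'$, neither has any. Let $R=R'$. By equality of contents, $D$ and $D'$ agree before row $\rho$, and $D(\rho)=C'(\rho)<C(\rho)$. Since $C<D$, the first difference between $C$ and $D$ occurs before row $\rho$, and there $D$ has the larger entry. So every prefix of $D$ or $D'$ that reaches row $\rho$ is greater than $\kappa$. This proves the claim.

Thus $N_{\kappa'}$ takes the same value on the two tableaux for all $\kappa'<\kappa$, while $N_\kappa$ is larger for $\{C',D'\}$. Hence $\{C',D'\}\prec\{C,D\}$.
\end{proof}

\end{document}
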